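\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bto}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the existence of product formulas and convolutions\\ associated with multidimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spaces on which a nondegenerate diffusion can be a L\'evy process for a commutative, positivity-preserving convolution. The diffusion is a reflected Brownian motion with locally bounded drift on a complete Riemannian manifold with Lipschitz, possibly empty, boundary. If such a convolution exists, the manifold is shown to be flat and to be the quotient of an abelian Lie group by a finite reflection group. For zero drift the converse holds, and the convolution is determined by its identity element. In particular, the Neumann eigenfunctions of a bounded Lipschitz domain in $\R^d$ admit a positive product formula if and only if the domain is a product of alcoves of affine Weyl groups.
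\end{abstract}

\section{Introduction}

Let $\{P_t\}$ be the transition semigroup of a diffusion on a space $E$, and let $\{\varphi_\lambda\}$ be a complete family of eigenfunctions of its generator, all equal to $1$ at some point $e$. The family has a \emph{positive product formula} if
\begin{equation}\label{eq:prod}
\varphi_\lambda(x)\,\varphi_\lambda(y)=\int_E\varphi_\lambda\,d\nu_{x,y}\qquad(x,y\in E)
\end{equation}
for some probability measures $\nu_{x,y}$ which are the same for every $\lambda$. The rule $\delta_x*\delta_y=\nu_{x,y}$ then defines a generalized convolution with identity $\delta_e$, and
\begin{equation}\label{eq:levy}
P_t(x,\cdot)=\delta_x*\mu_t,\qquad \mu_t:=P_t(e,\cdot).
\end{equation}
Thus the diffusion becomes a L\'evy process, and the methods of Fourier analysis become available for its study \cite{BlH,SGYbook}.

In dimension one such structures are plentiful. The hyperbolic maximum principle produces them for a large class of Sturm--Liouville operators (Levitan, Ch\'ebli, Zeuner; see \cite{BlH}). Sousa, Guerra and Yakubovich \cite{SGY1} found a product formula for the Whittaker function which lies outside that class, and they then built a general theory which includes it \cite{SGY2}. This led them to ask which diffusions, in any dimension, admit a convolution satisfying \eqref{eq:levy} \cite{SGY3,SGYbook}.

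Much less is known when $d\ge2$. The equation satisfied by $\varphi_\lambda(x)\varphi_\lambda(y)$ is then ultrahyperbolic, and the one-dimensional method is lost. Apart from products, the known examples come from group theory or from explicit identities for special functions, see e.g.\ \cite{BZ,KS,Ros}. For cone-like surfaces, a family of convolutions depending on a separation parameter was constructed in \cite{SGY4}. The work closest to ours is \cite{SGY3}. There the existence of a convolution is related to the existence of a common maximizer of the eigenfunctions, and nonexistence results are deduced for smooth domains and compact manifolds. We are not aware of any classification in dimension $d\ge2$, even for Brownian motion in a polygon.

Our main result is such a classification. Consider the diffusion generated by $\Delta+b\cdot\nabla$, with $b$ locally bounded and with normal reflection, on a complete Riemannian manifold $E$ with Lipschitz boundary. We prove that a convolution can exist only if
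\[
E\cong\R^d/(\Lambda\rtimes W),
\]
where $W$ is a finite reflection group and $\Lambda$ is a discrete group of translations. For $b=0$ this condition is also sufficient, and the convolution must be the ordinary one averaged over $W$. On a manifold without boundary, the only examples are Brownian motions with constant drift on $\R^d/\Lambda$. Among bounded plane Lipschitz domains, only the rectangles and three shapes of triangle occur. We do not assume that $E$ is compact, that the diffusion is symmetric, or that the convolution has an involution.

The proof does not use eigenfunctions. Small-time large deviations show that the supports of the measures $\delta_x*\delta_y$ behave like a multivalued group of isometries. From this we construct a first integral $J$ of the geodesic flow, with values in a blow-up $C$ of $E$ at $e$. An entropy estimate forces $C$ to be a Weyl chamber, and $J$ to fold each tangent space onto it. Commutativity then gives flatness, and the conservation of $J$, together with a second blow-up, determines the boundary.

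The paper is organized as follows. Section \ref{sec:prel} describes the setting and the small-time behavior of reflected diffusions. In Section \ref{sec:main} we state the classification theorem and prove it: Subsection \ref{sec:supp} deals with the supports of generalized translations, Subsection \ref{sec:J} with the first integral and flatness, and Subsection \ref{sec:bdry} with the boundary. Section \ref{sec:conv} identifies the convolution itself. Section \ref{sec:appl} applies the results to Euclidean domains and to product formulas for Neumann eigenfunctions.

\section{Preliminaries}\label{sec:prel}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $d\ge1$. Let $\Omega\subset M$ be a connected open set which, in a smooth chart around each of its boundary points, is the strict epigraph of a Lipschitz function. The boundary may be empty. We equip $E=\overline\Omega$ with its length distance $\varrho$, and call $E$ a \emph{state space} if it is complete. Closed balls are then compact, and any two points are joined by a shortest path, which we always parametrize by arc length.

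\emph{Reflected Brownian motion} on $E$ is the diffusion of the Dirichlet form $\int_\Omega|\nabla u|^2$, $u\in H^1(\Omega)$; it can be started at every point \cite{BaH}. Given a locally bounded Borel vector field $b$ on $E$, Girsanov's transformation yields a diffusion $X$ with generator $\Delta+b\cdot\nabla$. If $X$ does not explode, we call it a \emph{reflected diffusion} and denote its semigroup by $\{P_t\}$.

\begin{definition}\label{def:conv}
A \emph{convolution} for a reflected diffusion is a weakly continuous map $(x,y)\mapsto\delta_x*\delta_y$ from $E\times E$ to the probability measures on $E$ such that the operation $\mu*\nu=\iint\delta_x*\delta_y\,\mu(dx)\nu(dy)$ is commutative and associative, has an identity $\delta_e$ with $e\in E$, and satisfies \eqref{eq:levy}.
\end{definition}

These are conditions I, II and IV in the definition of a Feller--L\'evy trivializable convolution in \cite{SGY3}. We do not require condition III, the existence of a trivializing family of functions.

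Let $W\subset O(d)$ be a finite, possibly trivial, reflection group with closed chamber $C$. The \emph{folding map} $q:\R^d\to C$ sends $v$ to the only point of $Wv\cap C$. Finitely many proper subspaces cannot cover a nonempty open set, so for $A\in O(d)$ we have
\begin{equation}\label{eq:inW}
Av\in Wv\ \text{ for all $v$ in a nonempty open set}\quad\Longrightarrow\quad A\in W.
\end{equation}

\begin{definition}
Let $\Lambda$ be a $W$-invariant discrete subgroup of $\R^d$, of any rank, and let $\Gamma=\Lambda\rtimes W$. If the stabilizer in $\Gamma$ of every point is generated by reflections, we call $\R^d/\Gamma$ a \emph{model space}. With $\pi$ the quotient map, its \emph{orbit convolution} is
\begin{equation}\label{eq:orbit}
\delta_{\pi(u)}*\delta_{\pi(v)}=\frac1{|W|}\sum_{w\in W}\delta_{\pi(u+wv)}.
\end{equation}
\end{definition}

We shall use two classical facts. First, the chambers of discrete Euclidean reflection groups are exactly the convex polyhedra whose dihedral angles have the form $\pi/k$ with integers $k\ge2$ \cite[Chapter 5]{VS}. Second, complete Euclidean orbifolds are developable \cite[\S13.3]{Rat}. Consequently, a complete connected length space which is locally isometric to such polyhedra is isometric to $\R^d/\Gamma$, where $\Gamma$ is a discrete group of motions whose stabilizers are the local reflection groups.

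Every reflected diffusion satisfies Varadhan's estimates: for $x\in E$, $U$ open, $K$ compact and $r>0$,
\begin{gather}
\liminf_{t\downarrow0}\,4t\log P_t(x,U)\ge-\varrho(x,U)^2,\label{eq:low}\\
\limsup_{t\downarrow0}\,4t\log\,\sup_{x\in K}\mathbb P_x\Bigl[\sup_{s\le t}\varrho(x,X_s)\ge r\Bigr]\le-r^2.\label{eq:up}
\end{gather}
Indeed, by Norris's theorem \cite{Nor} the heat kernel of a Lipschitz Riemannian manifold satisfies $4t\log p_t\to-\varrho^2$ locally uniformly. Applied to the double of $E$, this gives \eqref{eq:low} for $b=0$, and \eqref{eq:up} follows by the strong Markov property. The Girsanov density, stopped on leaving a large ball, has bounded positive and negative moments of every order for $t\le1$. H\"older's inequality therefore extends both estimates to general $b$.

We now describe blow-ups. Fix a sequence $\eps_n\downarrow0$ and a free ultrafilter on $\mathbb N$. \emph{All limits in $n$ are taken along this ultrafilter}, so every sequence in a compact set converges. Given $p\in E$, take a chart centered at $p$ with $g(p)$ equal to the identity. The dilated sets $\eps_n^{-1}E$ converge to a set $E_p\subset T_pM\cong\R^d$. It is the whole space if $p\in\Omega$, and a Lipschitz epigraph otherwise. Let $\varrho_p$ be its length distance and $P^p_t$ the semigroup of its reflected Brownian motion.

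For $a_n\in E$ we write $a_n\bto a$ (at $p$) if $\eps_n^{-1}(a_n-p)\to a$. If also $a_n'\bto a'$, then $\eps_n^{-1}\varrho(a_n,a_n')\to\varrho_p(a,a')$. One inequality is the lower semicontinuity of length, and the other is obtained by raising a path in $E_p$ slightly above the graph.

\begin{lemma}\label{lem:heat}
If $a_n\bto a$ at $p$ and $t>0$, then the measures $P_{\eps_n^2t}(a_n,\cdot)$, dilated by $\eps_n^{-1}$, converge in total variation to $P_t^p(a,\cdot)$.
\end{lemma}

\begin{proof}
By \eqref{eq:up} we may change the data outside the chart. So assume that $E$ is $\R^d$ or a Lipschitz epigraph, that $g$ is uniformly comparable with the Euclidean metric, and that $b$ is bounded. The Girsanov density at time $\eps_n^2t$ tends to $1$ in $L_1$, so we may take $b=0$.

After flattening the boundary and reflecting evenly, the rescaled heat kernels satisfy the Gaussian bounds \cite{Aro} and H\"older estimates \cite{Nash} uniformly in $n$. Hence they converge locally uniformly and in $L_1$. To identify the limit, let $\phi\in \mathrm C_{\mathrm c}^\infty(\R^d)$ and $\beta>0$, and let $u_n$ be the weak Neumann solution of $(\beta-\Delta_n)u_n=\phi$ on the $n$-th rescaled space. The $u_n$ are bounded in $H^1$. Testing against functions in $\mathrm C_{\mathrm c}^\infty(\R^d)$, which are dense in $H^1(\inte E_p)$, shows that their weak limit solves the same problem on $E_p$. Uniqueness of the Laplace transform in $t$ completes the proof.
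\end{proof}

The next lemma is a sharp form of Nash's comparison between moments and entropy \cite{Nash}. When $E_e$ is a cone it holds with equality for any sequence $\eps_n$.

\begin{lemma}\label{lem:nash}
Given $e\in E$, the sequence $\eps_n$ can be chosen so that
\[
\int\varrho_e(0,y)^2\,P_1^e(0,dy)\le2d.
\]
\end{lemma}

\begin{proof}
We may replace $E$ by a bounded Euclidean Lipschitz domain which agrees with it near $e$ in the chart, since the blow-ups are the same. Let $p_t$ be the Neumann heat kernel with pole $e$, and put
\[
m(t)^2=\int\varrho(e,\cdot)^2p_t,\qquad H(t)=-\int p_t\log p_t,\qquad I(t)=H'(t)=\int\frac{|\nabla p_t|^2}{p_t}.
\]
For $t\le1$ the Gaussian upper bound gives $m(t)\le c\sqrt t$ and $H(t)\ge\frac d2\log t-c$. Moreover $(m^2)'=-2\int\varrho\,\nabla\varrho\cdot\nabla p_t\le2m\sqrt I$, so $m'\le\sqrt I$. With $L=\log(1/t)$, integration by parts and the Cauchy--Schwarz inequality give
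\[
\frac12\int_t^1\frac{m(s)}{\sqrt s}\,\frac{ds}s\le c+\int_t^1\frac{m'(s)}{\sqrt s}\,ds\le c+\Bigl(\frac d2L+c'\Bigr)^{1/2}L^{1/2}.
\]
Therefore $\liminf_{s\downarrow0}m(s)^2/s\le2d$. Choose $\eps_n^2$ along which this lower limit is attained, and apply Lemma \ref{lem:heat} to the truncated second moments.
\end{proof}

\section{The classification of state spaces admitting a convolution}\label{sec:main}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
For a state space $E$, the following are equivalent:
\begin{enumerate}
\item[\textbf{(i)}] some reflected diffusion on $E$ admits a convolution;
\item[\textbf{(ii)}] reflected Brownian motion on $E$ admits a convolution;
\item[\textbf{(iii)}] $E$ is isometric to a model space $\R^d/(\Lambda\rtimes W)$.
\end{enumerate}
Given a convolution as in (i), the isometry can be chosen so that $e=\pi(0)$.
\end{theorem}

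The substance of the theorem is that (i) implies (iii), and we divide the proof of this implication into lemmas. From now on we fix a reflected diffusion on $E$ and a convolution for it. We choose $\eps_n$ as in Lemma \ref{lem:nash}, and write $C=E_e\subset\R^d$ and $\|y\|=\varrho(e,y)$.

\subsection{Generalized translations and their supports}\label{sec:supp}

Let $E_1,E_2$ carry reflected diffusions with semigroups $P_t^1,P_t^2$. An \emph{intertwining kernel} from $E_1$ to $E_2$ is a weakly continuous Markov kernel $K$ such that $P_t^1K=KP_t^2$ for all $t$.

\begin{lemma}\label{lem:supp}
Let $K$ be an intertwining kernel, put $S(x)=\supp K(x,\cdot)$, and let $z\in S(x)$.

\textbf{(a)} For each $x'\in E_1$ there is $z'\in S(x')$ with $\varrho(z,z')\le\varrho(x,x')$.

\textbf{(b)} For each $z'\in E_2$ there is $x'\in E_1$ with $z'\in S(x')$ and $\varrho(x,x')\le\varrho(z,z')$.
\end{lemma}

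\begin{proof}
\textbf{(a)} Suppose that $R=\varrho(z,S(x'))>0$, and let $B$ be the open ball of radius $\delta<R$ about $z$. By weak continuity, $K(\cdot,B)\ge c>0$ on a neighborhood $U$ of $x$. Hence
\[
c\,P_t^1(x',U)\le(P_t^1K)(x',B)=(KP_t^2)(x',B)\le\sup_{\varrho(w,z)\ge R}P_t^2(w,B).
\]
Apply \eqref{eq:low} on the left. On the right, apply \eqref{eq:up} from the time when the process reaches the sphere of radius $R$ about $z$. We obtain $R-\delta\le\varrho(x,x')$, which proves (a). Note that (a) implies that the graph of $S$ is closed.

\textbf{(b)} Let $B$ be the open ball of radius $\delta$ about $z'$, and let $R=\varrho(z,z')+2\delta$. The measure $K(x,\cdot)$ charges the ball of radius $\delta$ about $z$. By \eqref{eq:low} and Fatou's lemma, $e^{R^2/4t}(KP_t^2)(x,B)\to\infty$. If $S(x')$ missed $B$ whenever $\varrho(x,x')<R+\delta$, we would have
\[
(P_t^1K)(x,B)\le\mathbb P_x[\varrho(x,X_t)\ge R+\delta],
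\]
which is impossible by \eqref{eq:up}. Now let $\delta\to0$, using the compactness of balls and the closedness of the graph.
\end{proof}

By \eqref{eq:levy}, commutativity and associativity, each generalized translation $K(x,\cdot)=\delta_x*\delta_y$ is an intertwining kernel from $E$ to itself. We write
\[
x\diamond y=\supp(\delta_x*\delta_y),
\]
and extend $\diamond$ to sets by taking unions. Since $e\diamond y=\{y\}$, Lemma \ref{lem:supp}(a) gives
\begin{equation}\label{eq:prop}
z\in x\diamond y\quad\Longrightarrow\quad\varrho(x,z)\le\|y\|\ \text{ and }\ \varrho(y,z)\le\|x\|.
\end{equation}
In particular $x\diamond y$ is compact. The set $(x\diamond y)\diamond y'$ is then closed, so it is the support of $\delta_x*\delta_y*\delta_{y'}$. Thus $\diamond$ is commutative and associative.

We call $y$ an \emph{increment from $x$ to $z$} if $z\in x\diamond y$ and $\|y\|=\varrho(x,z)$. Increments always exist, by Lemma \ref{lem:supp}(b) applied to $x\in e\diamond x$. The next lemma says that they are conserved along shortest paths.

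\begin{lemma}\label{lem:incr}
Let $y$ be an increment from $x$ to $z$, and let $\lambda:[0,R]\to E$ be a shortest path from $e$ to $y$. If $r,s\ge0$ and $r+s\le R$, there is a shortest path $\gamma$ from $x$ to $z$ such that $\lambda(r)$ is an increment from $\gamma(s)$ to $\gamma(s+r)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:supp}(b), applied to $\lambda(r)\in e\diamond\lambda(r)$, gives $y\in y'\diamond\lambda(r)$ with $\|y'\|\le R-r$. Equality holds by \eqref{eq:prop}. Splitting $y'$ in the same way, we get $y'\in y_1\diamond y_2$ with $\|y_1\|=s$ and $\|y_2\|=R-r-s$. Hence there are $a\in x\diamond y_1$ and $a'\in a\diamond\lambda(r)$ with $z\in a'\diamond y_2$. By \eqref{eq:prop}, the steps $x\to a\to a'\to z$ have lengths at most $s$, $r$ and $R-r-s$. Since $\varrho(x,z)=R$, all three bounds are attained.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $p,p'\in E$ and let $K_n$ be intertwining kernels from $E$ to $E$. Suppose that $K_n(a_n,\cdot)$ is supported within distance $O(\eps_n)$ of $p'$ whenever $\varrho(a_n,p)=O(\eps_n)$. Then there is an intertwining kernel $K$ between the Brownian motions on $E_p$ and $E_{p'}$ such that the dilated measures $K_n(a_n,\cdot)$ converge weakly to $K(a,\cdot)$ whenever $a_n\bto a$.
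\end{lemma}

\begin{proof}
We work in the dilated variables. Let $a_n\bto a$ and let $\kappa$ be the limit of $K_n(a_n,\cdot)$. For $\phi\in \mathrm C_{\mathrm c}(\R^d)$, let $G$ be the weak-$*$ limit in $L_\infty(\R^d)$ of the functions $K_n\phi$, extended by zero. Lemma \ref{lem:heat} holds for all convergent sequences of starting points, so the convergence of the semigroups applied to $\phi$ is uniform on bounded sets. Passing to the limit in the intertwining relation, we get
\[
\kappa(P_t^{p'}\phi)=P_t^pG(a).
\]
As $t\downarrow0$ we have $P_t^{p'}\phi\to\phi$ uniformly. So $K\phi(a):=\kappa(\phi)$ depends only on $a$, and it is the uniform limit of the continuous functions $P_t^pG$. Thus $K\phi$ is continuous and equals $G$ almost everywhere on $E_p$, and the displayed identity becomes $KP_t^{p'}=P_t^pK$.
\end{proof}

\subsection{A first integral of the geodesic flow}\label{sec:J}

For $x\in\Omega$, Lemma \ref{lem:blow} applied to $y\mapsto\delta_x*\delta_y$ yields an intertwining kernel $\nu_x$ from $C$ to $T_xM$. By \eqref{eq:prop}, $\nu_x(y,\cdot)$ is carried by the ball $|v|\le\varrho_e(0,y)$.

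\begin{lemma}\label{lem:sphere}
For every $y\in C$ we have $\varrho_e(0,y)=|y|$, and $\nu_x(y,\cdot)$ is carried by the sphere $|v|=|y|$.
\end{lemma}

\begin{proof}
The function $u(y)=\int|v|^2\,\nu_x(y,dv)$ is continuous and at most $\varrho_e(0,y)^2$. The intertwining relation gives $P_t^eu=u+2dt$, and in particular $P_1^eu(0)=2d$. By Lemma \ref{lem:nash} and the positivity of the heat kernel, $u=\varrho_e(0,\cdot)^2$. So $\nu_x(y,\cdot)$ is carried by the sphere of radius $\varrho_e(0,y)$.

In $\inte C$ we have $\Delta u=2d$ in the sense of distributions, so $u$ is smooth there. As $u$ is a squared distance, $|\nabla u|^2=4u$. Bochner's identity, used as in the cone rigidity argument of \cite{CC}, gives $|\nabla^2u|^2=\frac12\Delta|\nabla u|^2=4d$. Hence $|\nabla^2u-2\,\mathrm{Id}|^2=4d-8d+4d=0$, and $u=|y-a|^2+c$. Finally $|\nabla u|^2=4u$ forces $c=0$, and $u(0)=0$ forces $a=0$.
\end{proof}

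For $x\in\Omega$ and $y\in C$, let $\Sigma_x(y)\subset T_xM$ be the set of all limits of $\eps_n^{-1}(z_n-x_n)$, computed in any chart, where
\[
x_n\to x,\qquad y_n\bto y\ \text{ at }e,\qquad z_n\in x_n\diamond y_n.
\]
Taking $x_n=x$, we see that $\supp\nu_x(y,\cdot)\subset\Sigma_x(y)$.

\begin{lemma}\label{lem:J}
There is a map $J:T\Omega\to C$ with $|J(\xi)|=|\xi|$ which is constant along the orbits of the geodesic flow in $\Omega$ and has the following properties.

\textbf{(a)} For $v\in\Sigma_x(y)$ and $\xi\in T_xM$,
\begin{equation}\label{eq:master}
|v+\xi|\le|y+J(\xi)|.
\end{equation}
In particular, if $v\in\Sigma_x(y)$ and $|v|=|y|$, then $y=J(v)$.

\textbf{(b)} Suppose that $x\in\Omega$ is joined to $z\ne x$ by a unique shortest path $\gamma$. If $\lambda$ is a shortest path from $e$ to an increment from $x$ to $z$, then $\lambda(c\eps_n)\bto J(c\dot\gamma(0))$ for all $c>0$.

\textbf{(c)} If $\gamma:[0,R]\to E$ is a shortest path with endpoints in $\Omega$, then $J(\dot\gamma(0))=J(\dot\gamma(R))$, even if $\gamma$ meets the boundary.
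\end{lemma}

\begin{proof}
Consider two consecutive steps $z_n\in x_n\diamond y_n$ and $z_n'\in z_n\diamond y_n'$, where $x_n\to x\in\Omega$, $y_n\bto y$ and $y_n'\bto y'$. Let $v$ and $v'$ be the limits of the dilated displacements. We claim that
\begin{equation}\label{eq:two}
|v+v'|\le|y+y'|.
\end{equation}
By associativity, $z_n'\in x_n\diamond w_n$ for some $w_n\in y_n\diamond y_n'$. Let $w_n\bto w$. By \eqref{eq:prop} and Lemma \ref{lem:sphere},
\[
|v+v'|\le|w|,\qquad|w-y|\le|y'|,\qquad|w-y'|\le|y|.
\]
Squaring and adding the last two inequalities gives $|w|^2\le\langle w,y+y'\rangle$, and \eqref{eq:two} follows.

For $\xi\in T_pM$ with $p\in\Omega$, choose increments $y_n$ from $\exp_p(-\eps_n\xi)$ to $p$, and define $J(\xi)$ by $y_n\bto J(\xi)$. Then $|J(\xi)|=|\xi|$. Moreover,
\begin{equation}\label{eq:out}
\text{if $y_n'$ is an increment from $p$ to $z_n$ and }\eps_n^{-1}(z_n-p)\to\xi,\ \text{ then }y_n'\bto J(\xi).
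\end{equation}
Indeed, the limit $y'$ has norm $|\xi|$, and $2|\xi|\le|J(\xi)+y'|$ by \eqref{eq:two}. Together with Lemma \ref{lem:incr}, this proves (b). It also proves that $J$ is constant along short geodesics, and hence along all geodesics in $\Omega$.

To prove (a), let $x_n,y_n,z_n$ define $v$. The case $\xi=0$ follows from \eqref{eq:prop}. Otherwise put $p=\exp_x(-\delta\xi)$ with $\delta$ small. Let $\gamma_n$ be the geodesic of length $2\delta|\xi|$ which starts at $p$ and passes through $z_n$. By Lemma \ref{lem:incr}, one point $y_n'$ is an increment for all the subarcs of $\gamma_n$ of length $\eps_n|\xi|$. Applying \eqref{eq:out} to the subarc starting at $p$, and using the conservation of $J$, we get $y_n'\bto J(\xi)$. Now \eqref{eq:two}, with the subarc starting at $z_n$ as second step, is \eqref{eq:master}. The last assertion of (a) follows by taking $\xi=v$.

To prove (c), remove a short arc from each end of $\gamma$, which does not change the two values of $J$. Shortest paths have no corners in $\Omega$. Hence every shortest path between the new endpoints coincides with $\gamma$ on two terminal arcs of fixed length. By Lemma \ref{lem:incr}, the first and the last subarcs of length $\eps_n$ have a common increment $y_n$. By (a), the limit of $\eps_n^{-1}y_n$ equals both values of $J$.
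\end{proof}

We next determine $J$ on a single tangent space. It turns out to be a submetry between spaces of equal dimension. Discrete submetries are known to be orbifold coverings \cite{Lan}; the case needed here has a direct proof.

\begin{lemma}\label{lem:chamber}
The set $C$ is a chamber of a finite reflection group $W$. For each $x\in\Omega$ there is a linear isometry $O_x:T_xM\to\R^d$ such that $J=q\circ O_x$ on $T_xM$ and $\supp\nu_x(y,\cdot)=O_x^{-1}Wy$.
\end{lemma}

\begin{proof}
Restrict $J$ to $V=T_xM$. By Lemmas \ref{lem:sphere} and \ref{lem:J}(a), $\supp\nu_x(y,\cdot)\subset J^{-1}(y)$. These supports cover $V$ by Lemma \ref{lem:supp}(b), so equality holds. Lemma \ref{lem:supp} now says that $J:V\to(C,\varrho_e)$ is $1$-Lipschitz and has the following lifting property: given $v$ and $y'$, there is $v'\in J^{-1}(y')$ with $|v-v'|\le\varrho_e(Jv,y')$.

Suppose that $J$ is differentiable at $v$ and that $y=Jv\in\inte C$. Let $B_y$ be the largest open ball about $y$ contained in $C$. For $y+h\in B_y$ there is $k$ with $J(v+k)=y+h$ and $|k|\le|h|$. The Lipschitz bound forces $|k|=|h|$ and $J(v+sk)=y+sh$ for $0\le s\le1$, so $dJ_v(k)=h$. Thus $dJ_v$ is invertible, its inverse $A$ is an isometry, and $J(v+Ah)=y+h$. Since $J$ preserves norms, $v=Ay$. We have found a linear isometry $A:\R^d\to V$ with
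\begin{equation}\label{eq:A}
Ay=v,\qquad JA=\mathrm{id}\ \text{ on }B_y.
\end{equation}
By Rademacher's theorem and compactness, such an $A$ exists for every $v\in J^{-1}(\inte C)$. It is unique, because $J=A^{-1}$ near $v$.

For fixed $A$, the set of points of $\inte C$ near which $JA=\mathrm{id}$ is therefore open and closed. So each $A$ in \eqref{eq:A} belongs to the set $\mathcal G$ of linear isometries satisfying $JA=\mathrm{id}$ on all of $C$. The sets $A(\inte C)$, $A\in\mathcal G$, are disjoint, so $\mathcal G$ is finite by a volume count in the unit ball. Their union is dense by the lifting property. Hence the sets $AC$ cover $V$.

Fix $y_0\in\inte C$. For $y\in C$ and $A,A'\in\mathcal G$, the Lipschitz bound gives
\[
|Ay-Ay_0|=|y-y_0|\le|Ay-A'y_0|.
\]
It follows that the closed sets $AC$ are the Voronoi cells of the points $Ay_0$. These points have equal norms, so $C$ is a convex polyhedral cone. Each facet of $AC$ is shared with another cell $A'C$, and $A^{-1}=J=A'^{-1}$ on it. Thus $A'=As$, where $s$ is the reflection in the corresponding facet of $C$.

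Let $W$ be the group generated by the reflections in the facets of $C$. Then $AW\subset\mathcal G$, so $W$ is finite and the sets $w(\inte C)$ are disjoint. No mirror of $W$ meets $\inte C$, and $C$ is bounded by mirrors, so $C$ is a chamber. Finally $J(Awy)=y$ for $w\in W$ and $y\in C$, and we take $O_x=A^{-1}$.
\end{proof}

Replacing $\xi$ by $t\xi$ in \eqref{eq:master} and letting $t\to\infty$, we obtain
\begin{equation}\label{eq:hull}
\langle v,\xi\rangle\le\langle y,q(O_x\xi)\rangle\qquad(v\in\Sigma_x(y),\ \xi\in T_xM).
\end{equation}
If equality holds for some $\xi$ with $O_x\xi\in\inte C$, then $v=O_x^{-1}y$. Indeed, near such a $\xi$ the difference of the two sides is a linear function with a local extremum.

\begin{lemma}\label{lem:flat}
The metric is flat in $\Omega$, and locally $J=q\circ d\Phi$ for an isometric chart $\Phi$.
\end{lemma}

\begin{proof}
We work in a small geodesically convex ball of $\Omega$. The conservation of $J$ gives $J(\exp_x^{-1}p)=J(-\exp_p^{-1}x)$, which is continuous in $x$ for each fixed $p$. Since $J$ is $1$-Lipschitz on each fiber, it is continuous on $T\Omega$. By \eqref{eq:inW}, $J$ determines the coset $WO_x$, and by compactness this coset depends continuously on $x$. So we may choose $O_x$ continuously in the ball.

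Along a geodesic, $O\dot\gamma$ is continuous with values in a finite orbit, and is therefore constant. Thus
\[
O_x\exp_x^{-1}p=-O_p\exp_p^{-1}x.
\]
Taking $d$ points $p$ for which the vectors $\exp_x^{-1}p$ form a basis, we see that $O$ is smooth (compare \cite{KM}). The vector fields $Y_y=O^{-1}y$ have constant inner product with the velocity of each geodesic, so they are Killing fields. Curved spaces such as $S^3$ also have orthonormal Killing frames, and it remains to show that our fields commute.

Let $z=\exp_x(R\xi)$ lie in the ball, where $R>0$, $|\xi|=1$ and $\theta=O_x\xi\in\inte C$. Let $\zeta$ be the final velocity of this geodesic, so that $O_z\zeta=\theta$. Take $y\in C$ and $y_n\bto y$, and put $R_n=\varrho(z,x\diamond y_n)$. By Lemma \ref{lem:supp}(b) there is $z_n$ with $z\in z_n\diamond y_n$ and $\varrho(x,z_n)\le R_n$. Let $w_n$ be an increment from $x$ to $z_n$. Then
\[
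z\in(x\diamond w_n)\diamond y_n=(x\diamond y_n)\diamond w_n,
\]
so $z\in x_n\diamond w_n$ for some $x_n\in x\diamond y_n$. Consequently
\[
R_n\le\varrho(x_n,z)\le\|w_n\|=\varrho(x,z_n)\le R_n,
\]
and $w_n$ is also an increment from $x_n$ to $z$. Put $F(a,c)=O_a\exp_a^{-1}c$, which takes values in $\inte C$ near $(x,z)$. Lemma \ref{lem:J}(b), applied for each fixed large $n$, gives the exact identity
\begin{equation}\label{eq:F}
F(x_n,z)=F(x,z_n).
\end{equation}

Let $v=\lim\eps_n^{-1}(x_n-x)\in\Sigma_x(y)$ and $v'=\lim\eps_n^{-1}(z-z_n)\in\Sigma_z(y)$. The first variation formula gives
\[
\langle v,\xi\rangle=\lim\eps_n^{-1}(R-R_n)=\langle v',\zeta\rangle.
\]
By Lemma \ref{lem:chamber}, the set $x\diamond y_n$ contains a point $x+\eps_nY_y(x)+o(\eps_n)$, so the middle term is at least $\langle y,\theta\rangle$. We are thus in the equality case of \eqref{eq:hull} at both points, whence $v=Y_y(x)$ and $v'=Y_y(z)$.

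Expanding \eqref{eq:F} to first order, we find that the derivative of $F$ at $(x,z)$ along $(Y_y,Y_y)$ vanishes. The local flow $\phi_s$ of $Y_y$ consists of isometries, so $F(\phi_sx,\phi_sz)=(\phi_s^*O)_x(R\xi)$. Hence the Lie derivative of $O$ along $Y_y$ vanishes on an open set of vectors at each point, and so it is zero. This means that $[Y_y,Y_{y'}]=0$ for all $y'$. Since $C$ spans $\R^d$, we have a commuting orthonormal frame, and locally $O=d\Phi$.
\end{proof}

\subsection{The structure of the boundary}\label{sec:bdry}

Let $p\in\partial\Omega$. In a cylindrical neighborhood of $p$ the set $\Omega$ is simply connected, so the map $\Phi$ of Lemma \ref{lem:flat} can be defined throughout it. Its second derivatives are bounded, because $d\Phi$ is parallel. Hence $\Phi$ extends to a $\mathrm C^1$ map near $p$ whose differential at $p$ is an isometry. It identifies a neighborhood of $p$ in $E$, preserving lengths, with a piece of a Euclidean Lipschitz epigraph.

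We call these charts, and those of Lemma \ref{lem:flat}, \emph{flat charts}. In a flat chart we have $J=q$. Blow-ups can be computed in flat charts, since the change of coordinates is $\mathrm C^1$.

\begin{lemma}\label{lem:convex}
In a flat chart, $E$ is convex near each boundary point $p$.
\end{lemma}

\begin{proof}
There is an open cone $\mathcal K$ such that $x+a\in\Omega$ for all $x\in E$ near $p$ and all small $a\in\mathcal K$. Suppose that $x,z\in E$ are very close to $p$ and that $[x,z]\not\subset E$. After a perturbation, we may assume that $x,z\in\Omega$ and that $z-x$ lies in an open chamber of $W$. Fix $a\in\mathcal K$, and let $s_0$ be the least positive number such that $[x,z]+s_0a\subset E$. For $0<s<s_0$ let $\gamma_s$ be a shortest path from $x+sa$ to $z+sa$. It stays in the chart, and it is not a segment.

As $s\uparrow s_0$ the length of $\gamma_s$ tends to $|z-x|$, so $\gamma_s$ tends uniformly to $[x,z]+s_0a$. The paths are straight in fixed neighborhoods of their endpoints. For $s$ close to $s_0$, the initial and final velocities therefore lie in the same open chamber. By Lemma \ref{lem:J}(c) they are equal.

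Now let $a'\in\mathcal K$, and let $\psi\ge0$ be a test function on the parameter interval. The variation $\gamma_s+\tau\psi a'$ stays in $E$ for small $\tau\ge0$. Minimality of the energy gives $\int\langle\dot\gamma_s,a'\rangle\psi'\ge0$, so $\langle\dot\gamma_s,a'\rangle$ is nonincreasing. Its initial and final values are equal, so it is constant. As $\mathcal K$ is open, $\gamma_s$ is a segment, which is a contradiction.
\end{proof}

In particular every blow-up $E_p$ is the tangent cone of $E$ at $p$. We can now remove the limit from \eqref{eq:master}. Near $e$ we use a flat chart composed with a Euclidean motion, chosen so that $e=0$ and the differential at $e$ is our original identification $T_eM\cong\R^d$.

\begin{lemma}\label{lem:finite}
There is $r_0>0$ such that the ball of radius $r_0$ about $e$ is $C\cap B(0,r_0)$ and the following holds. Let $2r\le r_0$, and let the Euclidean ball $B(x,2r)$ lie in a flat chart of $\Omega$. If $|y|<r$ and $x+u\in x\diamond y$, then
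\begin{equation}\label{eq:finite}
|u+\xi|\le|y+q(\xi)|\qquad\text{for all }|\xi|<r.
\end{equation}
\end{lemma}

\begin{proof}
Near $e$, the set $E$ is convex and contained in $C$, and the shortest paths from $e$ are segments. By Lemma \ref{lem:J}(b), the only increment along a short segment $[a,a+\xi]$ in a flat chart of $\Omega$ is $q(\xi)$. Since increments exist, $E$ contains all the points of $C$ near $0$.

Under the stated assumptions we have $|u|\le|y|$ and $x+u+\xi\in(x+u)\diamond q(\xi)$. So $x+u+\xi\in x\diamond w$ for some $w\in y\diamond q(\xi)$. By \eqref{eq:prop}, we have $|u+\xi|\le|w|$, $|w-y|\le|\xi|$ and $|w-q(\xi)|\le|y|$. We conclude as in \eqref{eq:two}.
\end{proof}

When there is no drift, the case $\xi=u$ of this support condition determines the measures.

\begin{lemma}\label{lem:unique}
Let $K$ intertwine the reflected Brownian motions on $E_1$ and $E_2$. Suppose that a ball of $E_1$ is identified with $C\cap B(0,r)$, and a ball of $E_2$ with the Euclidean ball $B(x,2r)$. Suppose also that, for $|y|<r$, the measure $K(y,\cdot)$ is carried by the points $x+u$ with $2|u|\le|y+q(u)|$. Then
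\[
K(y,\cdot)=\frac1{|W|}\sum_{w\in W}\delta_{x+wy}\qquad(y\in C,\ |y|<r).
\]
\end{lemma}

\begin{proof}
The support condition implies that $|u|\le|y|$, with equality only if $q(u)=y$. Let $\phi\in \mathrm C_{\mathrm c}^\infty(B(x,2r))$, and let $\psi\in \mathrm C_{\mathrm c}^\infty(B(0,r))$ be $W$-invariant, so that $\psi$ satisfies the Neumann condition on $C$. We differentiate the intertwining relation at $t=0$ and use the symmetry of Brownian motion. This gives
\begin{equation}\label{eq:weak}
\int_C(K\phi)\,\Delta\psi=\int_C(K\Delta\phi)\,\psi.
\end{equation}
Thus $(K\phi)\circ q$ has distributional Laplacian $(K\Delta\phi)\circ q$ in $B(0,r)$. Take $\phi(x+u)=|u|^2$ for $|u|\le r$. The function $|y|^2-K\phi(q(y))$ is then harmonic and nonnegative, and it vanishes at $0$. So it vanishes identically.

It follows that $K(y,\cdot)=\sum_wa(wy)\delta_{x+wy}$ for $y\in\inte C$, where $a$ is a bounded measurable function on $B(0,r)$. Now \eqref{eq:weak} reads $\Delta(a\psi)=a\Delta\psi$. Taking $\psi=1$ on a smaller ball shows that $a$ agrees almost everywhere with a harmonic function. Taking $\psi(u)=|u|^2$ there shows that $u\cdot\nabla a=0$. Hence $a$ is constant, and its value must be $1/|W|$. Weak continuity extends the formula to all $y$.
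\end{proof}

\begin{lemma}\label{lem:walls}
Let $p\in\partial\Omega$, and let $Z=E_p$ in a flat chart.

\textbf{(a)} If $Z$ is a half-space, then the reflection $s$ in its boundary belongs to $W$.

\textbf{(b)} If $Z$ is a wedge with dihedral angle $\alpha\in(0,\pi)$, then $\pi/\alpha$ is an integer.
\end{lemma}

\begin{proof}
For $x_n\bto x$ at $p$ and $y_n\bto y$ at $e$, let $T_{x,y}$ be the limit of the dilated measures $\delta_{x_n}*\delta_{y_n}$. We apply Lemma \ref{lem:blow} in each variable separately. It shows that $T_{x,y}$ does not depend on the sequences, and that it is an intertwining kernel both in $x\in Z$ and in $y\in C$. It is supported within distance $|y|$ of $x$. The inequality \eqref{eq:finite} passes to the limit, so Lemma \ref{lem:unique} gives
\begin{equation}\label{eq:T}
T_{x,y}=\frac1{|W|}\sum_{w\in W}\delta_{x+wy}\qquad\text{whenever }\ 3|y|<\operatorname{dist}(x,\partial Z).
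\end{equation}

\textbf{(a)} Fix $y\in C$ and $\xi\in\R^d$, and put
\[
f(x)=e^{i\langle\xi,x\rangle}+e^{i\langle s\xi,x\rangle},\qquad\chi(\xi)=\frac1{|W|}\sum_{w\in W}e^{i\langle\xi,wy\rangle}.
\]
Like $f$, the bounded function $h(x)=T_{x,y}(f)$ satisfies $P_t^ph=e^{-t|\xi|^2}h$. Its even extension to $\R^d$ is therefore real-analytic. By \eqref{eq:T} it equals $\chi(\xi)e^{i\langle\xi,x\rangle}+\chi(s\xi)e^{i\langle s\xi,x\rangle}$ deep inside $Z$, and hence everywhere. Evenness forces $\chi(\xi)=\chi(s\xi)$ for all $\xi$. Thus $sy\in Wy$ for all $y\in C$, and $s\in W$ by \eqref{eq:inW}.

\textbf{(b)} Write $Z=\{0\le\arg\zeta\le\alpha\}$, where $\zeta:\R^d\to\mathbb C$ is a linear coordinate on the plane orthogonal to the edge. Let $\beta=\pi/\alpha$ and $f=\operatorname{Re}\zeta^\beta$. This function is harmonic, is $\mathrm C^1$ up to the boundary, has zero normal derivative and grows polynomially. Hence $P_t^pf=f$.

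Fix $x\in\inte Z$. The function $y\mapsto T_{x,q(y)}(f)$ is then invariant under the heat semigroup of $\R^d$, and it is bounded by $(|x|+|y|)^\beta$. So it is a polynomial of degree at most $\beta$. By \eqref{eq:T}, the term of degree $k$ in its Taylor series at $0$ is
\[
\frac1{|W|}\binom\beta k\operatorname{Re}\Bigl[\zeta(x)^{\beta-k}\sum_{w\in W}\zeta(wy)^k\Bigr].
\]
This must vanish for every $k>\beta$. If $\beta$ is not an integer, the binomial coefficient is nonzero, and varying $\arg\zeta(x)$ gives $\sum_w\zeta(wy)^k=0$ for all $k>\beta$ and all $y$. By Vandermonde's determinant, this is impossible when $\zeta(y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). Suppose that (iii) holds. Measures on $E$ correspond to $W$-invariant measures on the group $\R^d/\Lambda$, and \eqref{eq:orbit} is their ordinary convolution (this is the orbit hypergroup of \cite{Jew}). By the reflection principle, reflected Brownian motion is the image under $\pi$ of Brownian motion on $\R^d$. Gaussian measures are $W$-invariant, so \eqref{eq:levy} holds. This proves (ii).

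Now assume (i). In a flat chart, $E$ is locally the epigraph of a convex function, by Lemma \ref{lem:convex}. By Lemma \ref{lem:walls}(a), the gradient of this function takes only finitely many values at its points of differentiability. The function is thus the maximum of finitely many affine functions. By Lemma \ref{lem:walls}(b), the dihedral angles have the form $\pi/k$. The facts recalled in Section \ref{sec:prel} now give $E=\R^d/\Gamma$, with $\Gamma$ discrete and with stabilizers generated by reflections. We normalize the quotient map $\pi$ so that, on $C$ near $0$, it is the identification of Lemma \ref{lem:finite}. Then $\pi(0)=e$ and the stabilizer of $0$ is $W$.

The set $\pi^{-1}(\Omega)$ is the complement of the mirrors of $\Gamma$. On each of its components, Lemma \ref{lem:flat} gives $J\circ d\pi=q\circ O$ with a constant $O\in O(d)$. When we cross the mirror of a reflection with linear part $s$, the map $O$ is replaced by $Os$. But $OsO^{-1}\in W$ by Lemma \ref{lem:walls}(a), so $q\circ Os=q\circ O$. Hence one $O$ serves for all components.

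If $A$ is the linear part of an element of $\Gamma$, it follows that $q\circ OA=q\circ O$, and so $OAO^{-1}\in W$ by \eqref{eq:inW}. The group of linear parts thus has at most $|W|$ elements. It contains the stabilizer $W$, so it equals $W$. Therefore $\Gamma=\Lambda\rtimes W$, where $\Lambda$ is the subgroup of translations.
\end{proof}

\begin{remark}\label{rmk:sharp}
\textbf{(a)} The orbit convolution is trivialized by the functions $|W|^{-1}\sum_we^{i\langle w\xi,v\rangle}$, where $e^{i\langle\xi,\cdot\rangle}$ runs over the characters of $\R^d/\Lambda$. So Theorem \ref{thm:main} holds verbatim for the Feller--L\'evy trivializable convolutions of \cite{SGY3}.

\textbf{(b)} The local boundedness of the drift cannot be dropped. The disk polynomials of index $\alpha\ge0$ have a positive product formula \cite{BlH,KS}. They are the eigenfunctions of $\Delta+(2\alpha+1)\nabla\log h\cdot\nabla$ on the round hemisphere, $h$ being the height. Thus a drift of order $1/\varrho(\cdot,\partial\Omega)$ already allows curvature.

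\textbf{(c)} Commutativity cannot be dropped either, since Brownian motion on any compact connected Lie group with a bi-invariant metric satisfies \eqref{eq:levy} for the group convolution.

\textbf{(d)} The identity is required to be a point of $E$. For the index Whittaker convolution of \cite{SGY1} it is an entrance boundary at infinite distance. Degenerate structures of that kind are outside the scope of the theorem.
\end{remark}

\section{The convolution on a model space}\label{sec:conv}

We keep the notation of the last proof. Let us first observe that $J\circ d\pi=q$, so that the local inverses of $\pi$ are flat charts. Indeed, let $y\in\inte C$ be small. It is an increment from $e$ to $y$, so by Lemma \ref{lem:incr} the point $y/2$ is an increment from $y/2$ to $y$. Lemma \ref{lem:J}(b) gives $q(Oy)=y$, and $O\in W$ by \eqref{eq:inW}.

\begin{theorem}\label{thm:unique}
Every convolution for reflected Brownian motion on a state space is the orbit convolution \eqref{eq:orbit}, for a presentation $E=\R^d/(\Lambda\rtimes W)$ with $e=\pi(0)$. In particular, it is determined by its identity element.
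\end{theorem}

\begin{proof}
Fix $x\in\Omega$. By Lemmas \ref{lem:finite} and \ref{lem:unique}, $\delta_x*\delta_{\pi(v)}$ is given by \eqref{eq:orbit} for all small $v\in\R^d$. Let $f\in \mathrm C_{\mathrm b}(E)$ and $t>0$. By the intertwining relation, $v\mapsto(\delta_x*\delta_{\pi(v)})(P_tf)$ is the ordinary convolution of a bounded function with a Gaussian, so it is real-analytic on $\R^d$. The same is true for the orbit convolution. The two functions agree near $0$, and hence everywhere. Let $t\downarrow0$ and use continuity in $x$. The last assertion holds because the developing map $\pi$ with $\pi(0)=e$ is unique up to an orthogonal transformation.
\end{proof}

When there is no boundary, the drift is determined as well.

\begin{theorem}\label{thm:closed}
Let $E$ be a complete Riemannian manifold without boundary, and let $b$ be locally bounded. The diffusion generated by $\Delta+b\cdot\nabla$ admits a convolution if and only if $E=\R^d/\Lambda$ and $b$ is almost everywhere constant. The convolution is then that of the group $\R^d/\Lambda$ with origin $e$.
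\end{theorem}

\begin{proof}
Sufficiency is clear. If a convolution exists, then $C=\R^d$, the group $W$ is trivial and $E=\R^d/\Lambda$. Taking $\xi=-y$ in \eqref{eq:finite}, we get $\delta_x*\delta_y=\delta_{x+y}$ for all $x$ and all small $y$. Associativity extends this to all $y$. By \eqref{eq:levy}, the semigroup commutes with translations. Hence so does its generator, and $b$ is almost everywhere constant.
\end{proof}

When the boundary is not empty we do not classify the admissible drifts. They form an infinite-dimensional family already on an interval, where the Achour--Trim\`eche theorem provides convolutions for symmetric log-concave weights \cite{BH}. Theorem \ref{thm:main} shows that no locally bounded drift enlarges the list of state spaces.

\section{Application to Euclidean domains and Neumann eigenfunctions}\label{sec:appl}

For domains of $\R^d$ the classification takes an elementary form.

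\begin{corollary}\label{cor:domains}
Let $\Omega\subset\R^d$ be a Lipschitz domain, bounded or not. Reflected Brownian motion on $\overline\Omega$ admits a convolution if and only if $\overline\Omega$ is a convex polyhedron whose dihedral angles have the form $\pi/k$. The bounded domains with this property are the orthogonal products of alcoves of irreducible affine Weyl groups. In the plane they are the rectangles and the triangles with angles
\[
\Bigl(\frac\pi3,\frac\pi3,\frac\pi3\Bigr),\qquad\Bigl(\frac\pi2,\frac\pi4,\frac\pi4\Bigr),\qquad\Bigl(\frac\pi2,\frac\pi3,\frac\pi6\Bigr).
\]
\end{corollary}

\begin{proof}
Suppose that a convolution exists. Flat charts are now restrictions of Euclidean motions. By the proof of Theorem \ref{thm:main}, $\overline\Omega$ is locally a convex polyhedron with the stated angles. A closed, connected, locally convex subset of $\R^d$ is convex, by the Tietze--Nakajima theorem.

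Conversely, such a polyhedron is a chamber of a discrete reflection group $\Gamma$, and is isometric to $\R^d/\Gamma$. The stabilizers of $\Gamma$ are generated by reflections, and $\Gamma=\Lambda\rtimes W$ once a special point is chosen as origin \cite[Chapter V, \S3]{Bou}. So the polyhedron is a model space. The remaining assertions are Coxeter's classification \cite{Bou,VS}.
\end{proof}

Finally we return to the product formula \eqref{eq:prod}. For an orthogonal basis, its validity is the \emph{hypergroup property} studied by Bakry and Huet \cite{BH}. We do not need orthogonality, and the eigenvalues may have any multiplicity.

\begin{corollary}
Let $E$ be a compact state space and let $V$ be a Lipschitz function on $E$. Let $\{\varphi_j\}$ be a family of complex Neumann eigenfunctions of $\Delta+\nabla V\cdot\nabla$ whose span is dense in $L_2(E)$, with $\varphi_j(e)=1$ for all $j$. If $\{\varphi_j\}$ has a positive product formula, then $E$ is a model space; in particular, it is flat. If moreover $V$ is constant, then
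\begin{equation}\label{eq:trig}
\varphi_j(\pi(v))=\frac1{|W|}\sum_{w\in W}e^{i\langle w\xi_j,v\rangle}
\end{equation}
for some characters $e^{i\langle\xi_j,\cdot\rangle}$ of the torus $\R^d/\Lambda$. Conversely, on a compact model space the functions \eqref{eq:trig} form a complete family of Neumann eigenfunctions with a positive product formula.
\end{corollary}

\begin{proof}
The operator $P_t$ maps $L_2(E)$ boundedly into $\mathrm C(E)$ and preserves the span of the $\varphi_j$. Also $P_tf\to f$ uniformly for $f\in \mathrm C(E)$. So the span is dense in $\mathrm C(E)$, and both equality and weak convergence of probability measures can be tested on the $\varphi_j$.

It follows from \eqref{eq:prod} that $\delta_x*\delta_y:=\nu_{x,y}$ is weakly continuous, commutative and associative, with identity $\delta_e$. If $-\lambda_j$ is the eigenvalue of $\varphi_j$, both sides of \eqref{eq:levy} integrate $\varphi_j$ to $e^{-\lambda_jt}\varphi_j(x)$. Hence Theorem \ref{thm:main} applies, with $b=\nabla V$.

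If $V$ is constant, Theorem \ref{thm:unique} shows that $f=\varphi_j\circ\pi$ satisfies
\[
f(u)f(v)=\frac1{|W|}\sum_{w\in W}f(u+wv).
\]
Comparing a nonzero Fourier coefficient in $u$ on the two sides gives \eqref{eq:trig}. Conversely, the functions \eqref{eq:trig} satisfy this equation, and they span a dense subspace of the $W$-invariant functions on the torus.
\end{proof}

\end{document}
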